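# A short proof of Pinsky's variance theorem for increasing subsequences of random permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Write $Z_{n,k}$ for the number of increasing subsequences of length $k$ in a uniformly random permutation of $\{1,\dots,n\}$. Pinsky proved that $\operatorname{Var}(Z_{n,k})/(EZ_{n,k})^2$ passes from $0$ to $\infty$ as $k$ crosses the scale $n^{2/5}$. His proof rests on estimates for a conditioned planar random walk. We replace those estimates by an identity: given the size of the intersection of two random $k$-sets, the probability that the permutation is increasing on both is a single quotient of factorials. The theorem then follows in a few lines, with explicit constants and with no upper restriction on $k$.

## 1. Introduction and Statement of Results

Let $\sigma$ be a uniformly random permutation of $[n]=\{1,\dots,n\}$. Its longest increasing subsequence has length close to $2n^{1/2}$ [8, 12], with fluctuations that were identified in [1]. This note is about counting the shorter increasing subsequences.

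For $1\le k\le n$, let $Z_{n,k}$ be the number of $k$-element subsets of $[n]$ on which $\sigma$ is increasing. Each subset qualifies with probability $1/k!$, so
$$
EZ_{n,k}=\binom nk\frac1{k!}.\tag{1.1}
$$
The quantity to be estimated is the relative variance
$$
V_{n,k}=\frac{\operatorname{Var}(Z_{n,k})}{(EZ_{n,k})^2}.
$$

We start from an exact formula. Throughout, $u!$ means $\Gamma(u+1)$ for real $u>-1$, and **$h$ stands for $j/2$**. Let $X$ and $Y$ be uniformly random $k$-subsets of $[n]$, independent of each other and of $\sigma$, and put $J=|X\cap Y|$.

**Proposition 1.** *For $1\le k\le n$,*
$$
\frac{EZ_{n,k}^2}{(EZ_{n,k})^2}=\sum_{j=0}^kP(J=j)\,\rho_{k,j},
\qquad\text{where}\quad
\rho_{k,j}=h!\left(\frac{k!}{(k-h)!}\right)^2\frac{(2k-3h)!}{(2k-2h)!}.\tag{1.2}
$$

The exponent $\frac25$ can be read off from (1.2). For fixed $j$ and $1\ll k\ll n^{1/2}$, the factor $\rho_{k,j}$ has order $k^{j/2}$ and $P(J=j)$ has order $(k^2/n)^j$. The $j$-th term therefore has order $(k^{5/2}/n)^j$. Making this uniform in $j$ gives the following theorem.

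**Theorem 1.** *Let $1\le k_n\le n$.*

*i. If $k_n=o(n^{2/5})$, then $V_{n,k_n}=O(k_n^{5/2}/n)$, and so $V_{n,k_n}\to0$.*

*ii. If $c_1n^{2/5}\le k_n\le c_2n^{2/5}$ with $c_1,c_2>0$, then there are $c_3,c_4>0$ such that $c_3\le V_{n,k_n}\le c_4$ for all large $n$.*

*iii. If $n^{-2/5}k_n\to\infty$, then $V_{n,k_n}\to\infty$.*

*Moreover, $V_{n,k_n}\to0$ only if $k_n=o(n^{2/5})$.*

This is the main theorem of Pinsky [9], where part (iii) carries the extra hypothesis $k_n=O(n^{1/2})$.

We also recover the consequences drawn in [9]. Let $U_n$ be the law of $\sigma$, let $\mu_{n;k}$ be the probability measure with density $Z_{n,k}/EZ_{n,k}$ relative to $U_n$, and let $\|\cdot\|$ denote total variation distance.

**Corollary 1.** *i. If $k_n=o(n^{2/5})$, then $Z_{n,k_n}/EZ_{n,k_n}\to1$ in probability and $\|\mu_{n;k_n}-U_n\|\to0$.*

*ii. If $k_n=O(n^{2/5})$, then $\liminf_{n\to\infty}P(Z_{n,k_n}>\frac12EZ_{n,k_n})>0$.*

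Proposition 1 is proved in Section 2. Section 3 deduces Theorem 1 from two elementary bounds, which are checked in Section 4. Beyond basic probability, the only tools are the binomial series, Vandermonde's identity and the log-convexity of $\Gamma$.

The closest earlier work is as follows. Splitting a second moment according to the size of an overlap is Hoeffding's method for $U$-statistics [2]. The count by blocks in Section 2 is the one used by Pinsky [9], and it leads to a multiple sum that he calls $A(N,j)$. Most of his proof is spent bounding this sum, by means of a conditioned random walk, local limit and large deviation estimates, and a Dirichlet integral. Işlak and Özdemir [5] wrote $A(N,j)$ as a power series coefficient and reduced it to a single sum, obtaining a double sum for $EZ_{n,k}^2$. Hossein and Starr [3, 4] used the series $F$ of Section 2 to express the generating function of $A(N,j)$ through elliptic integrals, and to find the exponential growth rate of the second moment for $k$ of order $n^{1/2}$. The expansion that opens the proof of Lemma 1 appears in [3] for $j=0$.

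The step added here is to evaluate $A(N,j)$ as one product, which leaves no multiple sum to estimate. The identity that does this, Lemma 1, is classical in another form: it amounts to the generating function of the Gegenbauer polynomials combined with the explicit formula for Jacobi polynomials [11, §§4.3, 4.7]. We prove it directly. It does not seem to have been applied to $Z_{n,k}$ before.

For the total number of increasing subsequences see [7], and for fixed $k$ see [5, 6]. The law of large numbers is known to fail when $n^{-4/9}k_n\to\infty$ [10]. We do not address whether it holds between the scales $n^{2/5}$ and $n^{4/9}$.

**Proof of Corollary 1.** Put $W=Z_{n,k}/EZ_{n,k}$. Then $2\|\mu_{n;k}-U_n\|=E|W-1|\le V_{n,k}^{1/2}$, so part (i) follows from Theorem 1(i). The Paley–Zygmund inequality gives $P(W>\frac12)\ge\frac14(1+V_{n,k})^{-1}$, so part (ii) follows from the bound (3.2) below. $\square$

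## 2. Proof of Proposition 1

Consider the formal power series
$$
F=\big((1-x-y)^2-4xy\big)^{-1/2},
$$
with constant term $1$. We write $[x^ly^m]$ for extraction of a coefficient.

**Lemma 1.** *For integers $j,l,m\ge0$,*
$$
[x^ly^m]\,F^{j+1}=\frac{(l+m+j)!}{l!\,m!\,j!}\cdot\frac{h!\,(l+m+h)!}{(l+h)!\,(m+h)!}.\tag{2.1}
$$
*In particular, $[x^ly^m]\,F=\binom{l+m}{l}^2$.*

**Proof.** Factor out $(1-x-y)^{-j-1}$ and apply the binomial series:
$$
F^{j+1}=\sum_{r\ge0}c_r\,\frac{(xy)^r}{(1-x-y)^{j+2r+1}},
\qquad
c_r=\frac{2^r}{r!}\prod_{i=1}^r(j+2i-1)=\frac{(j+2r)!\,h!}{r!\,j!\,(h+r)!}.
$$
The last equality holds because $\prod_{i=1}^r(j+2i)=2^r(h+r)!/h!$. For $r\le\min(l,m)$ we have
$$
[x^{l-r}y^{m-r}]\,(1-x-y)^{-(j+2r+1)}=\frac{(l+m+j)!}{(j+2r)!\,(l-r)!\,(m-r)!}.
$$
The factor $(j+2r)!$ cancels, leaving
$$
\begin{aligned}
[x^ly^m]\,F^{j+1}
&=\frac{(l+m+j)!\,h!}{j!}\sum_{r=0}^{\min(l,m)}\frac1{r!\,(m-r)!\,(l-r)!\,(h+r)!}\\
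&=\frac{(l+m+j)!\,h!}{j!\,m!\,(l+h)!}\sum_{r=0}^{l}\binom mr\binom{l+h}{l-r}.
\end{aligned}
$$
By Vandermonde's identity, which is valid for real upper indices, the last sum equals $\binom{l+m+h}{l}=\frac{(l+m+h)!}{l!\,(m+h)!}$. This gives (2.1). $\square$

We turn to the proposition. Let $G$ be the event that $\sigma$ is increasing on $X$ and on $Y$. Then $EZ_{n,k}^2=\binom nk^2P(G)$, so by (1.1) the left side of (1.2) is $(k!)^2P(G)$. It therefore suffices to show that
$$
(k!)^2\,P(G\mid J=j)=\rho_{k,j}\qquad\text{whenever }P(J=j)>0.\tag{2.2}
$$

Condition on $J=j$ and on the set $X\cup Y$. Put $N=k-j$ and $M=|X\cup Y|=2N+j$. Label the elements of $X\setminus Y$, $Y\setminus X$ and $X\cap Y$ with the letters $x$, $y$ and $z$, respectively. Reading the labels of the elements $i\in X\cup Y$ in order of increasing $i$ gives a word $w$. Reading them in order of increasing $\sigma(i)$ gives a word $w'$.

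The word $w$ is uniform among $M!/((N!)^2j!)$ possibilities. Independently, the ordering that $\sigma$ induces on $X\cup Y$ is uniform among $M!$ possibilities. So there are
$$
\frac{(M!)^2}{(N!)^2\,j!}\tag{2.3}
$$
equally likely outcomes.

Call a pair of words *matched* if the two words become equal when the $y$'s are deleted, and also when the $x$'s are deleted. On $G$ the pair $(w,w')$ is matched. It also determines the ordering, because the $s$-th occurrence of a letter in $w'$ must come from the same element as its $s$-th occurrence in $w$. Conversely, for any matched pair this rule defines an ordering that agrees with the natural one on $X$ and on $Y$. Hence the outcomes in $G$ are in bijection with the matched pairs.

The $z$'s cut each word into $j+1$ blocks, some possibly empty. A pair is matched exactly when corresponding blocks are rearrangements of each other. Two blocks, each with $l$ letters $x$ and $m$ letters $y$, can be written in $\binom{l+m}l^2=[x^ly^m]F$ ways. The number of matched pairs, which is Pinsky's $A(N,j)$, is therefore
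$$
[x^Ny^N]\,F^{j+1}=\frac{M!}{(N!)^2\,j!}\cdot\frac{h!\,(2N+h)!}{((N+h)!)^2},
$$
by Lemma 1. Dividing by (2.3) gives
$$
P(G\mid J=j)=\frac{h!\,(2N+h)!}{M!\,((N+h)!)^2}.
$$
Since $N+h=k-h$, $2N+h=2k-3h$ and $M=2k-2h$, this is (2.2). $\square$

## 3. Proof of Theorem 1

Because $\rho_{k,0}=1$, Proposition 1 can be written as
$$
V_{n,k}=\sum_{j=1}^kP(J=j)\,(\rho_{k,j}-1).\tag{3.1}
$$
We use the following bounds on the two factors.

**Lemma 2.** *For $1\le j\le k$,*
$$
h!\,(k/8)^h\le\rho_{k,j}\le h!\,(8k)^h.
$$

**Lemma 3.** *For $1\le j\le k\le n$,*
$$
P(J=j)\le\frac1{j!}\Big(\frac{k^2}n\Big)^j
\qquad\text{and}\qquad
P(J\ge1)\ge\frac12\min\Big(\frac{k^2}n,\,1\Big).
$$

Put $t=k^{5/2}/n$. Inserting the two upper bounds into (3.1) gives, for all $1\le k\le n$,
$$
V_{n,k}\le\Phi(\sqrt8\,t),\qquad\text{where}\quad\Phi(s)=\sum_{j\ge1}\frac{(j/2)!}{j!}\,s^j.\tag{3.2}
$$
Log-convexity of $\Gamma$ gives $(j/2)!\le\sqrt{0!\,j!}$, so the series converges for every $s$. Thus $\Phi$ is finite and increasing on $[0,\infty)$, and $\Phi(s)=O(s)$ as $s\to0$. This proves part (i) and the upper bound in part (ii).

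Now let $k\ge64$. For $j\ge1$ we have $h!\ge(\frac12)!=\frac{\sqrt\pi}2$, so Lemma 2 gives
$$
\rho_{k,j}-1\ge\frac{\sqrt\pi}2\sqrt{\frac k8}-1\ge\frac{\sqrt k}4-1\ge\frac{\sqrt k}8.
$$
By (3.1) and Lemma 3,
$$
V_{n,k}\ge\frac{\sqrt k}8\,P(J\ge1)\ge\frac1{16}\min\big(t,\sqrt k\big)\qquad\text{for }64\le k\le n.\tag{3.3}
$$
Along any sequence on which $n\to\infty$ and $t$ is bounded away from $0$, we have $k\to\infty$. So (3.3) proves the lower bound in part (ii), part (iii), and the final assertion of the theorem. $\square$

## 4. Proofs of Lemmas 2 and 3

**Proof of Lemma 2.** The function $s\mapsto\log s!$ is convex on $(-1,\infty)$. For $u>0$, its average slope on $[u,u+h]$ therefore lies between its average slopes on $[u-1,u]$ and on $[u+h,u+h+1]$. These are $\log u$ and $\log(u+h+1)$, so
$$
u^h\le\frac{(u+h)!}{u!}\le(u+h+1)^h.
$$
Apply this to the two quotients in (1.2), taking $u=k-h$ and $u=2k-3h$. Both values are at least $k/2$, since $h\le k/2$. The result is
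$$
\left(\frac{(k-h)^2}{2(k-h)+1}\right)^h\le\frac{\rho_{k,j}}{h!}\le\left(\frac{(k+1)^2}{2k-3h}\right)^h.\tag{4.1}
$$
The fraction on the right is at most $4k^2/(k/2)=8k$. Since $k-h\ge\frac12$, the fraction on the left is at least $(k-h)/4\ge k/8$. $\square$

**Proof of Lemma 3.** A uniformly random $m$-subset of $[n]$ contains a given $r$-set with probability at most $(m/n)^r$. Condition on $X$. If $J=j$, then $Y$ contains one of the $\binom kj\le k^j/j!$ subsets of $X$ of size $j$, which gives the first bound.

If $J=0$, then the complement of $Y$ contains $X$. Hence $P(J=0)\le(1-k/n)^k\le e^{-k^2/n}$. The second bound follows because $1-e^{-s}\ge\frac12\min(s,1)$ for $s\ge0$. $\square$

**Remark.** The same formulas give the exact asymptotics, which the theorem does not need. If $k\to\infty$ and $t=k^{5/2}/n$ stays bounded, then
$$
V_{n,k}\sim\Phi\big(t/\sqrt2\big).
$$
In particular, $V_{n,k}\sim\sqrt{\pi/8}\;k^{5/2}/n$ when $k\to\infty$ and $k=o(n^{2/5})$.

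To see this, fix $j\ge1$. By (4.1), $\rho_{k,j}-1\sim h!\,(k/2)^h$. Since $k^2/n\to0$, we also have $P(J=j)=\binom kj\binom{n-k}{k-j}/\binom nk\sim(k^2/n)^j/j!$. So the $j$-th term of (3.1) differs from the $j$-th term of $\Phi(t/\sqrt2)$ by $o(t)$. For $k\ge64$, both terms lie between $0$ and the $j$-th term of $\Phi(\sqrt8\,t)$. After division by $t$, dominated convergence gives $V_{n,k}-\Phi(t/\sqrt2)=o(t)$. The claim follows, since $\Phi(t/\sqrt2)\ge\sqrt{\pi/8}\;t$.

## References

[1] J. Baik, P. Deift and K. Johansson, On the distribution of the length of the longest increasing subsequence of random permutations, *J. Amer. Math. Soc.* 12 (1999), 1119–1178.

[2] W. Hoeffding, A class of statistics with asymptotically normal distribution, *Ann. Math. Statist.* 19 (1948), 293–325.

[3] S. Hossein and S. Starr, Generating function for Pinsky's combinatorial second moment formula for the generalized Ulam problem, arXiv:2301.00125.

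[4] S. Hossein and S. Starr, About the moments of the generalized Ulam problem, arXiv:2404.05860.

[5] Ü. Işlak and A. Y. Özdemir, Asymptotic results on weakly increasing subsequences in random words, arXiv:1706.09510.

[6] S. Janson, B. Nakamura and D. Zeilberger, On the asymptotic statistics of the number of occurrences of multiple permutation patterns, arXiv:1312.3955.

[7] V. Lifschitz and B. Pittel, The number of increasing subsequences of the random permutation, *J. Combin. Theory Ser. A* 31 (1981), 1–20.

[8] B. F. Logan and L. A. Shepp, A variational problem for random Young tableaux, *Adv. Math.* 26 (1977), 206–222.

[9] R. G. Pinsky, Law of large numbers for increasing subsequences of random permutations, *Random Structures Algorithms* 29 (2006), 277–295; arXiv:math/0407353.

[10] R. G. Pinsky, When the law of large numbers fails for increasing subsequences of random permutations, *Ann. Probab.* 35 (2007), 758–772.

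[11] G. Szegő, *Orthogonal Polynomials*, 4th ed., American Mathematical Society, 1975.

[12] A. M. Vershik and S. V. Kerov, Asymptotics of the Plancherel measure of the symmetric group and the limiting form of Young tables, *Soviet Math. Dokl.* 18 (1977), 527–531.
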